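# Schematic Unification Is Undecidable with Two Occurrences per Variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schematic unification asks whether every member of an infinite, recursively generated sequence of first-order unification problems is unifiable. Cerna (2023) gave a terminating procedure for uniform problems, proved it complete for those that are ∞-stable, and conjectured that all uniform problems are ∞-stable. We refute the conjecture by showing that the problem is $\Pi^0_1$-complete. Hardness holds for semiloops with one fixed recursive definition, one binary function symbol, and at most two occurrences of each variable. Semiloops in which either side is linear are decidable in polynomial time. We also construct a unifiable semiloop that has no computable unifier.

## 1 Introduction

Resolution on inductively defined families of clauses requires unifying whole families of terms at once (Cerna, Leitsch and Lolic 2021). Schematic unification describes such a family by a recursive definition over indexed variables. For example, under the definition $L_i\mapsto f(X_i,L_{i+1})$, the equation $L_0\doteq f(W_0,W_0)$ generates the sequence

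$$L_0\doteq f(W_0,W_0),\qquad f(X_0,L_1)\doteq f(W_0,W_0),\qquad f(X_0,f(X_1,L_2))\doteq f(W_0,W_0),\qquad\dots$$

The question is whether every member is unifiable. Here the answer is yes, although the unifiers grow without bound.

Cerna (2021) studied the case of *semiloops*, where only one side of the equation is unfolded, and left its decidability open. He later gave a terminating procedure for the larger class of *uniform* problems, complete for those satisfying a condition called ∞-stability (Cerna 2023). Conjecture 1 of that paper states that every uniform problem satisfies the condition. The paper also leaves a finite representation of unifiers to future work.

In this paper, we settle these questions negatively and determine where undecidability begins for semiloops.

1. Semiloop unification is $\Pi^0_1$-complete, even with a single binary function symbol and at most two occurrences of each variable. Either the recursive definition or the other side of the equation can be fixed (Theorem 3.2).
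2. Some unifiable semiloop has no computable unifier (Theorem 3.4).
3. If either side is linear, semiloop unification is decidable in polynomial time (Theorem 3.6).

The link to earlier work is a term that forces its own shape onto the next unfolding. It lets a semiloop simulate resolution with a binary Horn clause. Undecidability alone then follows from the halting theorem of Devienne, Lebègue and Routier (1993a). To reach two occurrences per variable, we prove a stronger form of their theorem.

We treat binary clauses first (Section 2) and then schematic unification (Section 3). In each case we formulate the problem, give the construction, and prove it correct.

## 2 Binary Clauses with Two Occurrences per Variable

### 2.1 Problem Formulation

A *variable* $X_i$ consists of a *symbol* $X$ and an *index* $i\in\mathbb N$. A variable written without an index has index $0$. The shift $\mathrm{sh}_d(u)$ adds $d$ to every index in the term $u$. Unifiers map variables to finite terms.

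We use one binary function symbol $f$, with the following notation for lists and tuples. Entries of a list are counted from $0$.

$$[u_1,\dots,u_\ell\mid v]=f(u_1,f(u_2,\dots f(u_\ell,v)\dots)),\qquad \langle u_1,\dots,u_\ell\rangle=[u_1,\dots,u_{\ell-1}\mid u_\ell].$$

A *clause* is a pair $(H,B)$ of terms whose variables all have index $0$. A *goal* is a term $G$ that shares no variable symbol with the clause. Writing $H_i=\mathrm{sh}_i(H)$ and $B_i=\mathrm{sh}_i(B)$, we define $S_0=\emptyset$ and

$$S_n=\{H_0\doteq G,\ H_1\doteq B_0,\ \dots,\ H_{n-1}\doteq B_{n-2}\}.$$

Thus $S_n$ is unifiable exactly when $p(G)$ admits $n$ resolution steps with the Horn clause $p(H)\leftarrow p(B)$. The goal *diverges* if every $S_n$ is unifiable. A term or clause is *quadratic* if no variable symbol occurs in it more than twice.

As an example, take

$$H=\langle [X\mid Z],\ [X,X'\mid Z']\rangle,\qquad B=\langle Z,Z'\rangle,\qquad G=\langle V,V\rangle.$$

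We decompose $S_3$ as follows.

| | Equations | Reason |
|---|---|---|
| (1) | $V\doteq[X_0\mid Z_0]$, $\ V\doteq[X_0,X'_0\mid Z'_0]$ | $H_0\doteq G$ |
| (2) | $Z_0\doteq[X_1\mid Z_1]$, $\ Z'_0\doteq[X_1,X'_1\mid Z'_1]$ | $H_1\doteq B_0$ |
| (3) | $Z_1\doteq[X_2\mid Z_2]$, $\ Z'_1\doteq[X_2,X'_2\mid Z'_2]$ | $H_2\doteq B_1$ |
| (4) | $[X_0,X_1,X_2\mid Z_2]\doteq[X_0,X'_0,X_1,X'_1,X_2,X'_2\mid Z'_2]$ | (1)–(3) |
| (5) | $X_1\doteq X'_0$, $\ X_2\doteq X_1$ | (4) |

The two lists grow at different speeds, and further steps yield $X_{2j}\doteq X_j$ for every $j$. This way of relating distant indices is due to Devienne, Lebègue and Routier (1993a).

### 2.2 Preprocessing

We first turn a counter machine into an arithmetic map, following Conway (1972), and add a factor that makes the map increasing.

An *increasing Conway map* is a partial function $g$ on $\mathbb N$ given by a modulus $P$ and rules

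$$g(Pj+a_k)=q_kj+b_k\qquad(j\in\mathbb N,\ \ 1\le k\le K).$$

Here $K\ge1$, the $a_k$ are distinct, $0\le a_k<P$, $0\le b_k<q_k$, and $g(m)>m$ throughout the domain. The *orbit* of $m$ is the sequence $m,g(m),g(g(m)),\dots$, continued as long as it is defined.

Our counter machines have a non-halting initial state and at least one halting state. Each non-halting state either increments a counter, or tests a counter and decrements it if it is positive. The input is placed in the first counter. Such machines compute all partial recursive functions (Minsky 1967).

**Lemma 2.1.** *For every counter machine there are an increasing Conway map $g$, a computable sequence $N_e\in\operatorname{dom}g$, and a prime $\pi_q\mid P$ for each state $q$, with the following properties.*

1. *The orbit of $N_e$ is finite if and only if the machine halts on input $e$.*
2. *If it halts in state $q$, then $\pi_q$ is the only state prime dividing the last element of the orbit.*

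*Proof.* Choose distinct primes $\pi_q$ for the states and $\gamma_c$ for the counters. Let $P$ be their product, and let $\kappa>P$ be another prime. A configuration with state $q$ and counter values $v_c$ is represented by every number $\kappa^d\pi_q\prod_c\gamma_c^{v_c}$ with $d\in\mathbb N$. We let $N_e$ represent the initial configuration with $d=0$.

There is one rule for each residue $0\le a<P$ that is divisible by exactly one state prime $\pi_q$, with $q$ non-halting. It multiplies its argument by the following number $\rho$, where $q'$ is the next state.

| Instruction at $q$ | Multiplier $\rho$ |
|---|---|
| increment $c$ | $\kappa\pi_{q'}\gamma_c/\pi_q$ |
| test $c$, with $\gamma_c\nmid a$ | $\kappa\pi_{q'}/\pi_q$ |
| test $c$, with $\gamma_c\mid a$ | $\kappa\pi_{q'}/(\pi_q\gamma_c)$ |

The denominator divides both $a$ and $P$. So the rule has the form $g(Pj+a)=(\rho P)j+\rho a$ with integer coefficients and $\rho a<\rho P$.

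We have $\rho>1$ because $\kappa>P$, and $a\ne0$ because there are at least two states. Hence $g$ is increasing. It maps a representative of a non-halting configuration to a representative of the successor, and it is undefined on representatives of halting configurations. ∎

### 2.3 The Construction

Fix an increasing Conway map $g$ and a number $N$. The clause will depend only on $g$, and the goal will encode $N$.

The direct encoding uses one variable for each number and equates the variables of $m$ and $g(m)$. A number with several predecessors then needs more than two occurrences. We instead give each number $K+2$ terms and connect them along a walk around its tree of predecessors. That tree is finite because $g$ is increasing.

**Terms.** Let $M$ be a common multiple of $P,q_1,\dots,q_K$. For $0\le c\le K+1$ and $m=Mi+r$ with $0\le r<M$, define

$$x^c_m=\begin{cases} f(C^r_i,f(C^r_i,D^r_i)) & \text{if } c=0 \text{ and } m\notin\operatorname{dom}g,\\ X^{c,r}_i & \text{otherwise.}\end{cases}$$

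Membership in $\operatorname{dom}g$ depends only on $r$, so $x^c_{m+M}=\mathrm{sh}_1(x^c_m)$.

**Wiring equations.** We want resolution to produce the following equations, where $1\le k\le K$.

| | Equations | Condition |
|---|---|---|
| (W0) | $x^0_m\doteq x^1_m$ | $m\ne N$ |
| (W1) | $x^k_m\doteq x^0_{m'}$ and $x^{K+1}_{m'}\doteq x^{k+1}_m$ | rule $k$ maps $m'$ to $m$ |
| (W2) | $x^k_m\doteq x^{k+1}_m$ | $m$ is not a value of rule $k$ |
| (W3) | $x^0_N\doteq f(U,U)$ | |

**Tracks.** For $p\mid M$ and $0\le a<p$, the *track* $(c,p,a)$ is the sequence whose entry $j$ is $x^c_{pj+a}$. For each rule $k$ we list the following pairs of tracks:

- $(k,q_k,b_k)$ with $(0,P,a_k)$;
- $(K+1,P,a_k)$ with $(k+1,q_k,b_k)$;
- $(k,q_k,r)$ with $(k+1,q_k,r)$, for each $0\le r<q_k$ with $r\ne b_k$.

Equating paired tracks entry by entry gives exactly (W1) and (W2). Let these pairs be $(\tau_1,\tau_2),\dots,(\tau_{2w-1},\tau_{2w})$. We add a last pair $\tau_{2w+1}=(0,1,0)$ and $\tau_{2w+2}=(1,1,0)$, which will give (W0) and (W3).

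**Clause and goal.** For $\tau_\nu=(c,p,a)$, take a new symbol $Z^\nu$ and put

$$h_\nu=[x^c_a,\ x^c_{a+p},\ \dots,\ x^c_{a+M-p}\mid Z^\nu].$$

Then $\mathrm{sh}_i(h_\nu)$ lists the entries $j$ of the track with $iM/p\le j<(i+1)M/p$. Define

$$H=\langle h_1,\dots,h_{2w+2}\rangle,\qquad B=\langle Z^1,\dots,Z^{2w+2}\rangle,$$

$$G=\big\langle V^1,V^1,\dots,V^w,V^w,\ [E^0,\dots,E^{N-1},f(U,U)\mid E],\ [E^0,\dots,E^{N-1},U'\mid E]\big\rangle.$$

Superscripts distinguish symbols, and all variables in $H$, $B$ and $G$ have index $0$.

### 2.4 Correctness of the Construction

We check the bound on occurrences, show that resolution produces the wiring equations, and then show that these equations follow the orbit of $N$.

**Lemma 2.2.** *The clause $(H,B)$ and the goal $G$ are quadratic.*

*Proof.* The claim is visible for $G$. Each $Z^\nu$ occurs once in $H$ and once in $B$. It remains to count the listed tracks that contain a given $x^c_m$.

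- For $1\le c\le K$, it lies on one track $(c,q_c,r)$ listed for rule $c$. It also lies on one track $(c,q_{c-1},r)$ listed for rule $c-1$, or on $(1,1,0)$ if $c=1$.
- For $c=K+1$, it lies on one track $(K+1,q_K,r)$ and on at most one of the disjoint tracks $(K+1,P,a_k)$.
- For $c=0$, it lies on $(0,1,0)$. It lies on one track $(0,P,a_k)$ if $m\in\operatorname{dom}g$, and on no further track otherwise.

So each $X^{c,r}$ and $C^r$ occurs at most twice, and each $D^r$ at most once. ∎

**Lemma 2.3.** *A unifier $\theta$ of $S_n$ satisfies every wiring equation whose subscripts $m$, $m'$ or $N$ are less than $n$.*

*Proof.* There is nothing to prove for $n=0$. Otherwise, the equation $H_0\doteq G$ makes $h_\nu\theta$ the $\nu$-th component of $G\theta$. For $i+1<n$, the equation $H_{i+1}\doteq B_i$ gives $Z^\nu_i\theta=\mathrm{sh}_{i+1}(h_\nu)\theta$. Each $h_\nu$ has at least one entry. So the $\nu$-th component of $G\theta$ is a list that begins with the images of the first $n$ entries of $\tau_\nu$.

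The two components belonging to each of the first $w$ pairs are equal. The last two components agree at every entry except possibly entry $N$, where the first has $f(U,U)\theta$. Finally, entry $j$ of a track has subscript $pj+a\ge j$. Thus every wiring equation with subscripts below $n$ concerns entries below $n$. ∎

For $0\le k\le K$, we say that *gap $k$ of $m$ is closed* under $\theta$ if $x^k_m\theta=x^{k+1}_m\theta$.

**Lemma 2.4.** *Let $O$ be the orbit of $N$, and let $\theta$ satisfy all wiring equations with subscripts at most $h$. For every $m\le h$:*

1. *if $m\notin O$, then all gaps of $m$ are closed;*
2. *if $m\in O$, then $x^0_m\theta=f(U,U)\theta$.*

*Proof.* By strong induction on $m$. Every predecessor $m'$ of $m$ satisfies $m'<m$.

We first observe that, for $k\ge1$, gap $k$ of $m$ is closed unless rule $k$ maps an element of $O$ to $m$. If $m$ is not a value of rule $k$, this is (W2). If rule $k$ maps $m'\notin O$ to $m$, then (W1) and the induction hypothesis give

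$$x^k_m\theta=x^0_{m'}\theta=x^{K+1}_{m'}\theta=x^{k+1}_m\theta.$$

*Case $m\notin O$.* No predecessor of $m$ lies in $O$, so gaps $1,\dots,K$ are closed. Gap $0$ is closed by (W0).

*Case $m=N$.* The claim is (W3).

*Case $m\in O$ and $m\ne N$.* The orbit is strictly increasing, so exactly one $m'\in O$ has $g(m')=m$. The rules have disjoint domains, so exactly one rule $k$ applies to $m'$. Gaps $0,\dots,k-1$ of $m$ are therefore closed. By (W1) and the induction hypothesis,

$$x^0_m\theta=x^k_m\theta=x^0_{m'}\theta=f(U,U)\theta.\qquad∎$$

**Lemma 2.5.** *The goal $G$ diverges if and only if the orbit of $N$ is infinite.*

*Proof.* **(Part 1)** Suppose the orbit ends at $h$, and suppose $\theta$ unifies $S_{h+1}$. Lemmas 2.3 and 2.4 give $x^0_h\theta=f(U,U)\theta$. Since $h\notin\operatorname{dom}g$, the term $x^0_h$ has the form $f(C,f(C,D))$. Hence $C\theta=U\theta=f(C\theta,D\theta)$, which is impossible for finite terms.

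**(Part 2)** Suppose the orbit is infinite, and fix $n\geq1$. Take a new variable $z$ and put $\alpha=f(z,z)$ and $\beta=f(z,f(z,z))$. Define $\chi(m)=\alpha$ if the orbit of $m$ is infinite, and $\chi(m)=\beta$ otherwise. Then $\chi(g(m))=\chi(m)$ on $\operatorname{dom}g$, and $\chi(N)=\alpha$.

Map each variable $X^{c,r}_i$ to $\chi(Mi+r)$, and map $U$ and all $C^r_i,D^r_i$ to $z$. Every $x^c_m$ now has value $\chi(m)$. This includes the compound terms, since $\chi(m)=\beta$ outside $\operatorname{dom}g$. Paired tracks therefore have the same sequence of values.

Let $\Lambda_\nu$ be the list of the first $nM+N+1$ values of $\tau_\nu$, ended by $z$. Paired tracks give the same list. For $\tau_\nu=(c,p,a)$ and $i<n$, map $Z^\nu_i$ to $\Lambda_\nu$ with its first $(i+1)M/p$ entries removed. Then $\mathrm{sh}_i(h_\nu)$ has the value $\Lambda_\nu$ with its first $iM/p$ entries removed. This satisfies $H_{i+1}\doteq B_i$ for $i+1<n$.

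Finally, map $V^\mu$ to $\Lambda_{2\mu}$, each $E^j$ to $\chi(j)$, $U'$ to $\alpha$, and $E$ to $\Lambda_{2w+1}$ with its first $N+1$ entries removed. Since $\chi(N)=f(z,z)$, both $G$ and $H_0$ have the value $\langle\Lambda_1,\dots,\Lambda_{2w+2}\rangle$. The restriction of this assignment to the variables of $S_n$ is a unifier. ∎

**Theorem 2.6.** *There is a quadratic clause over one binary function symbol for which divergence of quadratic goals is $\Pi^0_1$-complete.*

*Proof.* Divergence is in $\Pi^0_1$ because unifiability of each $S_n$ is decidable. For hardness, apply Lemma 2.1 to a machine with a $\Sigma^0_1$-complete halting set. The clause depends only on the resulting map $g$, and the goal for $N=N_e$ is computable from $e$. By Lemma 2.5, this goal diverges exactly when the machine does not halt on $e$. Lemma 2.2 gives the bound on occurrences. ∎

## 3 Schematic Unification

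### 3.1 Problem Formulation

We follow the definitions of Cerna (2023). A *substitution schema* assigns a *base* term $t_L$ to each of finitely many *recursive* symbols $L$. It stands for the map $L_i\mapsto\mathrm{sh}_i(t_L)$. The $n$-th *instance* of a term or equation is obtained by applying this map $n$ times. A finite set of equations is *schematically unifiable* if its $n$-th instance is unifiable for every $n$.

A schema is *uniform* if each base contains at most one recursive symbol, and $L$ occurs in $t_L$ with at most one index. It is *primitive* if, in addition, that index is $0$ or $1$.

A *semiloop* $(t,s)$ is the problem $L_0\doteq s$ under the schema with the single base $t_L=t$, subject to three conditions:

- $t$ is not a variable;
- $L$ occurs in $t$ only as $L_1$, and does not occur in $s$;
- $s$ and $t$ share no variable symbol.

Every semiloop is primitive, and hence uniform. We call a semiloop *unifiable* if it is schematically unifiable. We write $T^n$ for the $n$-th instance of $L_0$, so the $n$-th instance of the problem is $T^n\doteq s$.

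### 3.2 The Construction

A semiloop compares a growing term with one fixed finite term, whereas resolution imposes a new equation at every step. To bridge this difference we use the pattern

$$\Phi(y,v)=f(f(y,v),y).$$

Its repeated argument equates the tail of a list with a part of the list's first entry. We place the next copy of the pattern in that part.

Given a clause $(H,B)$ and a goal $G$, take new symbols $L,Y,W$ and define

$$t=f\big(f(\Phi(Y_0,B),\,H),\ L_1\big),\qquad s=\Phi(W_0,G).$$

For example, the second instance decomposes as follows.

| | Equations | Reason |
|---|---|---|
| (1) | $W_0\doteq\Phi(Y_0,B_0)$, $\ H_0\doteq G$ | first argument of $T^2\doteq s$ |
| (2) | $f(f(\Phi(Y_1,B_1),H_1),L_2)\doteq W_0$ | second argument of $T^2\doteq s$ |
| (3) | $Y_0\doteq\Phi(Y_1,B_1)$, $\ H_1\doteq B_0$, $\ L_2\doteq Y_0$ | (1) and (2) |

These are the equations of $S_2$, together with definitions of $W_0$, $Y_0$ and $L_2$.

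### 3.3 Correctness of the Construction

**Lemma 3.1.** *Every unifier of $T^n\doteq s$ unifies $S_n$. Conversely, if $S_n$ is unifiable, then so is $T^n\doteq s$.*

*Proof.* Fix $n$. Put $R_n=L_n$ and, for $i<n$,

$$R_i=f\big(f(\Phi(Y_i,B_i),H_i),\ R_{i+1}\big),$$

so that $R_0=T^n$. Put $y_0=W_0$, $y_{i+1}=Y_i$, $Q_0=G$ and $Q_{i+1}=B_i$. Let $\mathcal E_i$ be the equation $R_i\doteq\Phi(y_i,Q_i)$. Then $\mathcal E_0$ is $T^n\doteq s$.

For $i<n$, decomposition shows that $\mathcal E_i$ has the same unifiers as

$$y_i\doteq\Phi(y_{i+1},Q_{i+1}),\qquad H_i\doteq Q_i,\qquad R_{i+1}\doteq y_i.$$

Given the first of these equations, the third is equivalent to $\mathcal E_{i+1}$. By induction, $\mathcal E_0$ has the same unifiers as

$$S_n\ \cup\ \{y_i\doteq\Phi(y_{i+1},Q_{i+1})\mid i<n\}\ \cup\ \{L_n\doteq\Phi(y_n,Q_n)\}.$$

This proves the first claim.

The variables $y_0,\dots,y_n,L_n$ occur neither in $S_n$ nor in any $Q_i$. Given a unifier of $S_n$, we may therefore choose the value of $y_n$ freely. We then define the values of $y_{n-1},\dots,y_0$ and $L_n$, in this order, by their equations. All these values are finite terms. ∎

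**Theorem 3.2 (Undecidability).** *Unifiability is $\Pi^0_1$-complete for semiloops $(t,s)$ over one binary function symbol in which $t$ and $s$ are quadratic and $L_1$ occurs once. This remains true under either of the following restrictions:*

1. *$t$ is one suitable fixed term;*
2. *$s$ is the fixed term $f(f(W,f(V,V)),W)$.*

*Proof.* Membership in $\Pi^0_1$ is immediate from the definition.

For (1), apply the construction to the clause of Theorem 2.6. The term $t$ depends only on the clause. The construction adds two occurrences each of $Y$ and $W$ and one of $L$, so both terms are quadratic. By Lemma 3.1, the semiloop is unifiable exactly when the goal diverges.

For (2), we move the goal into the clause. With new symbols $V$ and $Z$, put

$$H'=f(H,G),\qquad B'=f(B,Z),\qquad G'=f(V,V).$$

This is a quadratic clause with a quadratic goal. For $n\ge1$, its $n$-th system is equivalent to $S_n$ together with the equations $V\doteq G$ and $Z_{i-1}\doteq\mathrm{sh}_i(G)$ for $1\le i<n$. These only define variables that occur nowhere else. Hence $G'$ diverges exactly when $G$ does, and the construction gives $s=\Phi(W,f(V,V))$. ∎

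In these semiloops, no variable occurs more than twice in any instance. All non-recursive variables of $t$ have index $0$, so each unfolding introduces only fresh variables.

The theorem does not depend on the occurs check if two constants are available. Replace $f(U,U)$ and $\alpha$ by a constant $a$. Replace the compound terms $x^0_m$ and $\beta$ by a different constant $b$. Part 1 of Lemma 2.5 then ends in the clash $a=b$, and the other proofs are unchanged. So the problem is also $\Pi^0_1$-complete when instances are unified over rational trees.

**Corollary 3.3.** *Not every uniform schematic unification problem is ∞-stable. Moreover, no recursively enumerable sufficient condition for semiloop unifiability is also necessary.*

*Proof.* Cerna (2023) proves that his procedure terminates on every uniform problem and decides the ∞-stable ones. If every uniform problem were ∞-stable, it would decide the semiloops of Theorem 3.2. The second claim holds because a $\Pi^0_1$-complete set is not recursively enumerable. ∎

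### 3.4 Unifiers

One might still hope to describe a unifier finitely whenever one exists. We show that this also fails.

**Theorem 3.4 (No Computable Unifier).** *There is a unifiable quadratic semiloop over $\{f,a,b\}$ with the following property. Let $\theta_n$ be a most general unifier of its $n$-th instance. Then no decidable set of positions contains every position at which some $T^n\theta_n$ has $a$, and no position at which some $T^n\theta_n$ has $b$.*

*Proof.* Take a machine with two halting states, *accept* and *reject*, whose sets of accepted and rejected inputs are recursively inseparable (Rogers 1967). Let $g$ and $N_e$ be given by Lemma 2.1.

We make two changes to Section 2.3.

- For $m\notin\operatorname{dom}g$, let $x^0_m$ be $a$ if $\pi_{\mathrm{accept}}\mid m$, and $b$ otherwise. This depends only on $m\bmod M$.
- Replace the last two components of the goal by $V^{w+1},V^{w+1}$. Thus (W3) disappears and (W0) holds for every $m$.

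The clause and goal remain quadratic. Let $(t,s)$ be the semiloop of Section 3.2.

Define $\chi(m)=x^0_h$ if the orbit of $m$ ends at $h$, and $\chi(m)=a$ if the orbit is infinite. Then $\chi(g(m))=\chi(m)$ on $\operatorname{dom}g$, and $\chi(m)=x^0_m$ outside it. The assignment in Part 2 of Lemma 2.5, with $V^{w+1}$ mapped to $\Lambda_{2w+2}$, unifies $S_n$. By Lemma 3.1, the semiloop is unifiable.

Now suppose the orbit of $N_e$ ends at $h$, and let $n>h$. By Lemma 3.1 and the proof of Lemma 2.3, $\theta_n$ satisfies all the modified wiring equations with subscripts at most $h$. The induction of Lemma 2.4, with $O$ replaced by the empty set, shows that all gaps of all $m\le h$ are closed. By (W1), we get $x^0_m\theta_n=x^0_{g(m)}\theta_n$ along the orbit. Therefore $x^0_{N_e}\theta_n=x^0_h$. This is $a$ if the machine accepts $e$, and $b$ if it rejects $e$.

For $n>N_e$, the variable $x^0_{N_e}$ occurs in $T^n$ as an entry of the track $(0,1,0)$. The position of this occurrence is independent of $n$ and computable from $e$. A decidable set of positions as in the statement would thus separate the accepted inputs from the rejected ones. ∎

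In particular, no computable tree, finite or infinite, is an instance of all the terms $T^n\theta_n$.

The theorem also excludes a *schematic unifier* in the sense of Cerna (2023). Such a unifier supplies a term and a schema $\Xi$. For every $n$, all sufficiently late $\Xi$-instances of that term must be instances of $T^n$ with its non-recursive variables instantiated by $\theta_n$. The positions that eventually carry $a$ under $\Xi$ would then separate the two sets of inputs as above.

These positions form a decidable set. To test a position, follow it from the root and unfold recursive variables as they are met. If more consecutive unfoldings than there are recursive symbols produce only variables, a symbol has repeated, and no function symbol will ever appear there.

### 3.5 The Linear Case

We now show that repeated variables are needed on both sides. A term is *linear* if no variable occurs in it twice. A *function position* of a term is a position carrying a function symbol or a constant. Two terms are *compatible* if they carry the same symbol at every common function position.

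**Lemma 3.5.** *Let $u$ be linear, and let $v$ share no variable with $u$. Then $u$ and $v$ are unifiable if and only if:*

1. *$u$ and $v$ are compatible; and*
2. *whenever $v$ has the same variable at two positions of $u$, the subterms of $u$ at these positions are compatible.*

*Proof.* Since $u$ is linear and disjoint from $v$, the terms are unifiable exactly when some instance of $v$ agrees with $u$ at all function positions of $u$. Both conditions are necessary for this.

Conversely, fix a variable of $v$. By (2), the subterms of $u$ at its occurrences are pairwise compatible. Map the variable to their overlay, which carries every function symbol that one of them carries, at the same position. Fill any remaining argument positions with a variable.

Each function position of $u$ is either a function position of $v$, where (1) applies, or lies at or below a variable of $v$, where the overlay applies. ∎

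**Theorem 3.6 (Decidability).** *Unifiability of a semiloop $(t,s)$ is decidable in polynomial time if $s$ is linear, or if no variable symbol occurs twice in $t$.*

*Proof.* The term $T^{n+1}$ is obtained from $T^n$ by instantiating $L_n$, which does not occur in $s$. So unifiability of an instance implies unifiability of all earlier instances. Since $t$ is not a variable, the terms $T^n$ converge to a tree $T^\infty$. Its label at a given position is found by walking through $t$, returning to the root and incrementing the shift at each $L_1$.

Suppose $s$ is linear. Apply Lemma 3.5 with $u=s$ and $v=T^n$. The conditions inspect $T^n$ only at positions of $s$. For large $n$, the labels there are those of $T^\infty$, and we compute them in polynomial time.

Suppose instead that no variable symbol occurs twice in $t$. Then every $T^n$ is linear. Apply Lemma 3.5 with $u=T^n$ and $v=s$. The conditions hold for all $n$ exactly when they hold for $T^\infty$, and they ignore the names of its variables.

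Up to these names, $T^\infty$ unfolds the finite graph obtained from $t$ by redirecting $L_1$ to the root. Two subtrees are incompatible exactly when a pair of different function symbols is reachable in the product of this graph with itself. There are polynomially many such tests, one for each pair of occurrences of a variable of $s$. Compatibility with $s$ is checked directly. ∎

## 4 Related Work

Schematic unification arose in the analysis of inductive proofs by resolution (Cerna, Leitsch and Lolic 2021). Cerna (2021) introduced loops and semiloops and gave a sufficient condition for unifiability. Cerna (2023) introduced the uniform class and the conjecture refuted here. Our refutation uses only the termination and correctness of his procedure, and not the definition of ∞-stability.

Leitsch and Lolic (2024) prove undecidability for term schemata expressive enough to define the primitive recursive functions, a much larger class than semiloops. Unification of primal grammars is decidable (Hermann and Galbavý 1997), but it concerns finitely many unifiable variables.

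The closest earlier result is that of Devienne, Lebègue and Routier (1993a). They construct a fixed binary Horn clause for which it is undecidable whether resolution from a given goal terminates. The use of Conway maps and of lists growing at different speeds is theirs. They also show that termination is decidable when the goal or the head is linear (1993b), which parallels Theorem 3.6. Cerna (2023) distinguishes his problem from cycle unification for such clauses (Bibel, Hölldobler and Würtz 1992). Lemma 3.1 shows that semiloops already contain their halting problem.

We have not found the restriction to quadratic clauses and goals in the literature. Our walk around the tree of predecessors adapts the traversal of configuration trees used by Sipser (1980) and by Lange, McKenzie and Tapp (2000).

## 5 Conclusion

We have shown that uniform schematic unification is $\Pi^0_1$-complete and that its solvable problems need not have computable unifiers. For semiloops, linearity of either side gives a polynomial-time algorithm, while two occurrences of each variable suffice for undecidability. The main difficulties are to propagate equations from a single finite term and to follow a computation without using any variable three times. Whether ∞-stability itself is decidable is not settled by our argument.
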